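\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The generic local Langlands correspondence for GSpin groups]{A short proof of the generic local Langlands correspondence for GSpin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Heiermann and Kim attached Langlands parameters to the generic representations of split $p$-adic $GSpin$ groups, so that the Rankin product $L$- and $\gamma$-factors of the Langlands-Shahidi method become Artin factors. We give a shorter proof. The parameter of a discrete series representation is read off from the orders of its $\gamma$-factors, which are bounded by the poles of a rank one intertwining operator. No description of the discrete series or of their supercuspidal supports enters the argument.
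\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Heiermann and Kim \cite{HK} that the Rankin product $L$-functions for split $GSpin$ groups are Artin $L$-functions. Let $F$ be a finite extension of $\mathbb Q_p$, put $W_F'=W_F\times SL_2(\mathbb C)$, and let $G_n$ be the split group $GSpin_{2n+1}(F)$ or $GSpin_{2n}(F)$. The Langlands-Shahidi method for $GL_m\times G_n\subset G_{m+n}$ produces two $L$-functions. The second is a twisted symmetric or exterior square, which Henniart \cite{H2} identified with an Artin $L$-function. The first is the subject of the following result (Theorem \ref{main}).

\begin{thmA}
To each irreducible generic representation $\pi$ of $G_n$ one can attach a Langlands parameter $\phi_\pi:W_F'\to{}^L\mathbf G_n$ such that
$$\gamma(s,\sigma\times\pi,\psi_F)=\gamma(s,\phi_\sigma\otimes\phi_\pi,\psi_F)\quad\text{and}\quad L(s,\sigma\times\pi)=L(s,\phi_\sigma\otimes\phi_\pi)$$
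for all $m\geq1$ and all irreducible generic representations $\sigma$ of $GL_m$.
\end{thmA}

A standard global argument gives a semisimple representation $\lambda_\pi$ of $W_F$, of dimension $2n$, which has the required $\gamma$-factors (Proposition \ref{semisimple}). The difficulty is to find the action of $SL_2(\mathbb C)$, on which the $L$-functions depend, and to show that the result lands in ${}^L\mathbf G_n$. Both points reduce formally to the next statement (Theorem \ref{discrete}).

\begin{thmAp}
If $\pi$ is a generic discrete series representation, then $\lambda_\pi$ is the semisimplification of a tempered parameter $W_F'\to{}^L\mathbf G_n$.
\end{thmAp}

Let us recall the earlier approaches. In \cite{HK}, the supercuspidal case is treated first. This uses the image of the global transfer \cite{AS2}, the generic unitary dual of $GL_{2n}$, the holomorphy of tempered $L$-functions \cite{A} and Shahidi's reducibility theorem. The passage to discrete series rests on Heiermann's description of their supercuspidal supports \cite{He3}, and on his construction of parameters from poles of maximal order of the $\mu$-function \cite{He1, He2}. A second proof, by Kim \cite{K}, follows \cite{CKPSS} and makes this passage through the classification of strongly positive representations. M{\oe}glin \cite{M2} constructs parameters of discrete series by twisted endoscopy.

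Here all generic discrete series, supercuspidal or not, are treated at once. Fix an irreducible unitary representation $\rho$ of $W_F$, and let $a(x)$ be the multiplicity of $|\cdot|^{-x}\rho$ in $\lambda_\pi$. If $\sigma$ has parameter $\rho^\vee\boxtimes S_b$, then the order of $\gamma(s,\sigma\times\pi,\psi_F)$ at a real point $x$ is
$$a\big(x+\tfrac{b-1}2\big)-a\big(x-\tfrac{b+1}2\big).$$
A zero of the local coefficient forces a pole of the intertwining operator. That operator has no pole at $x>0$, and the resulting inequalities say that $a$ is the weight multiplicity function of a representation of $SL_2(\mathbb C)$. Its pole at $x=0$ is at most simple, and this excludes summands of the wrong sign.

\begin{rem}
Besides basic facts on local factors and induced representations, we use three theorems, all of which are also inputs of \cite{HK} and \cite{K}. They are the local Langlands correspondence for $GL_m$, Henniart's theorem on the second $L$-function, and the weak global transfer of \cite{AS1}. The last one says nothing about the ramified places beyond the central character. We do not invoke the holomorphy of tempered $L$-functions, but we claim no logical independence from it, since it is used inside \cite{AS1}.
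\end{rem}

\begin{rem}
Several ideas are borrowed. The global argument is that of \cite[Section 7]{CKPSS} and \cite{HK}. That the two $L$-functions must share one simple pole is due to Shahidi in the supercuspidal case \cite[Corollary 7.6]{S2}, and it determines the sign in that case in \cite{CKPSS, HK}. Poles of intertwining operators are compared with those of tempered $L$-functions in \cite{CS}. Detecting $\rho\boxtimes S_b$ by inducing with the corresponding discrete series is the idea behind M{\oe}glin's Jordan blocks \cite{M1}. Our contribution is the counting argument of Section \ref{ds}.
\end{rem}

Section \ref{N} fixes notation and Section \ref{Pre} states the facts that we use. In Section \ref{LP} we construct $\lambda_\pi$, prove Theorem A$'$, and deduce Theorem A.

\section{Notation}
\label{N}

Let $q$ be the order of the residue field of $F$, and $\psi_F$ a nontrivial additive character. We write $\mathbf G_n$ for the split group $\mathbf{GSpin}_{2n+1}$ (the odd case) or $\mathbf{GSpin}_{2n}$ (the even case), with $\mathbf G_0=\mathbf{GL}_1$. Groups of $F$-points are written $G_n$ and $GL_m$, and global objects are underlined. The group ${}^L\mathbf G_n$ is $GSp_{2n}(\mathbb C)$ in the odd case. In the even case it is
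$$GSO_{2n}(\mathbb C)=\{g\in GO_{2n}(\mathbb C):\det g=\mu(g)^n\}.$$
Here $\mu$ is the similitude character. It is dual to a central cocharacter of $\mathbf G_n$, through which $F^\times$ acts on an irreducible representation $\pi$ by a character $\omega_\pi$. Characters of $F^\times$ are viewed as characters of $W_F$. The letter $\nu$ denotes $|\cdot|$ on $W_F$, $|\det|$ on $GL_m$, and the absolute value of the spinor norm on $G_n$. Thus $\omega_{\nu^u\pi}=\nu^{2u}\omega_\pi$.

A standard Levi subgroup of $G_n$ has the form $GL_{n_1}\times\cdots\times GL_{n_r}\times G_{n_0}$, and we use the usual notation $\tau_1\times\cdots\times\tau_r\rtimes\pi_0$ for normalized induction. The torus $GSpin_2$ is always regarded as $GL_1\times G_0$. Discrete series and tempered representations are irreducible and unitary.

Representations of $W_F'$ are assumed semisimple, and $S_b$ is the irreducible representation of $SL_2(\mathbb C)$ of dimension $b$. We call $\phi$ \emph{tempered} if $\phi(W_F)$ is bounded. Its \emph{semisimplification} is the representation
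$$\phi^{ss}(w)=\phi\big(w,\operatorname{diag}(|w|^{1/2},|w|^{-1/2})\big)$$
of $W_F$. The parameter of an irreducible representation $\sigma$ of $GL_m$ \cite{HT, H1} is denoted by $\phi_\sigma$.

Let $\omega$ be a character of $W_F$. An \emph{$\omega$-form} on $\phi$ is a bilinear form $B$ with $B(\phi(w)x,\phi(w)y)=\omega(w)B(x,y)$ for $w\in W_F'$. In the odd case we say that alternating forms have the \emph{right sign} and symmetric forms the \emph{wrong sign}, and we put $R=Sym^2$. In the even case the signs are exchanged and $R=\wedge^2$. In both cases the $\omega$-forms of the wrong sign on $\phi$ are the invariants of $R(\phi^\vee)\otimes\omega$.

An \emph{$\omega$-parameter} is a representation of $W_F'$, of some dimension $2n$ and of determinant $\omega^n$, which has a nondegenerate $\omega$-form of the right sign. In a suitable basis it is a Langlands parameter $W_F'\to{}^L\mathbf G_n$ with similitude character $\omega$. Direct sums of $\omega$-parameters are $\omega$-parameters, and for every $\theta$ so is
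$$H_\omega(\theta)=\theta\oplus(\theta^\vee\otimes\omega).$$

Finally, $\ord_x$ is the order of vanishing at $s=x$, and $\sim$ is equality up to a nonzero monomial in $q^{-s}$.

\section{Preliminaries}
\label{Pre}

\subsection{Artin factors}
\label{Artin}

We recall from \cite{D, T} that
\begin{equation}\label{artin}
\gamma(s,\phi^{ss},\psi_F)=\gamma(s,\phi,\psi_F)\sim\frac{L(1-s,\phi^\vee)}{L(s,\phi)}.
\end{equation}
For a representation $\rho$ of $W_F$, one has $L(s,\rho\boxtimes S_b)=L(s+\frac{b-1}2,\rho)$, and the order of the pole of $L(s,\rho)$ at $x$ is the multiplicity of $\nu^{-x}$ in $\rho$. In particular, for tempered $\phi$ the function $L(s,\phi)$ has no pole in $\operatorname{Re}s>0$, so that no cancellation occurs in the quotient \eqref{artin}.

We also need Deligne's lemma \cite[Lemme 4.16]{D}: two representations of $W_F$ with the same dimension and determinant have the same $\gamma$-factor after twisting by any sufficiently ramified character.

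\subsection{$L$-functions from the Langlands-Shahidi method}
\label{Shahidi}

Let $\sigma$ and $\pi$ be irreducible generic representations of $GL_m$ and $G_n$, and put $\omega=\omega_\pi$. If $\mathbf G_n$ is not a torus, then $M=GL_m\times G_n$ is the Levi factor of a maximal parabolic subgroup $P=MN$ of $G_{m+n}$. Shahidi's two $\gamma$-factors for $\sigma\otimes\widetilde\pi$ are
$$\gamma(s,\sigma\times\pi,\psi_F)\quad\text{and}\quad\gamma(s,\sigma,R\otimes\omega,\psi_F);$$
see \cite[Section 3]{AS1}. For $n=0$ the first factor is $1$, and for $GSpin_2$ it is defined by \eqref{mult} below. We use the following standard properties (\cite[Sections 3 and 7]{S2}, \cite{S3}).

\smallskip
\noindent\textbf{(P1) Twists.} One has $\gamma(s,\nu^{u}\sigma\times\nu^{u'}\pi,\psi_F)=\gamma(s+u+u',\sigma\times\pi,\psi_F)$. Replacing $\psi_F$ by $\psi_F(c\,\cdot)$ multiplies $\gamma(s,\sigma\times\pi,\psi_F)$ by $\omega_\sigma(c)^{2n}\omega(c)^{mn}|c|^{2mn(s-1/2)}$, where $\omega_\sigma$ is the central character of $\sigma$.

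\smallskip
\noindent\textbf{(P2) Multiplicativity.} Let $\sigma$ and $\pi$ be constituents of $\sigma_1\times\cdots\times\sigma_l$ and $\tau_1\times\cdots\times\tau_r\rtimes\pi_0$, with irreducible inducing data. These data are generic by Rodier's theorem, and $\omega_{\pi_0}=\omega$. With $\theta=\bigoplus_i\phi_{\tau_i}$,
\begin{equation}\label{mult}
\gamma(s,\sigma\times\pi,\psi_F)=\prod_{j=1}^l\gamma(s,\sigma_j\times\pi_0,\psi_F)\,\gamma(s,\phi_{\sigma_j}\otimes H_\omega(\theta),\psi_F).
\end{equation}
Here the factors for pairs of general linear groups have been written as Artin factors, by \cite{S4, HT, H1}.

\smallskip
\noindent\textbf{(P3) Local functional equation.} If $\sigma$ and $\pi$ are tempered, then
$$\gamma(s,\sigma\times\pi,\psi_F)\,\overline{\gamma(1-\bar s,\sigma\times\pi,\psi_F)}=1.$$

\smallskip
\noindent\textbf{(P4) Local coefficient.} Put $\tau=\sigma\otimes\widetilde\pi$ and $\tau_s=\tau\otimes|\det|^s$, where $\det$ is taken on $GL_m$. Let $J(s):i_P\tau_s\to i_{\overline P}\tau_s$ be the standard intertwining operator, given for large $\operatorname{Re}s$ by $(J(s)f)(g)=\int_{\overline N}f(\bar ng)\,d\bar n$. The Whittaker functionals $\Lambda(s)$ and $\Lambda'(s)$ on its source and target are entire, and are nonzero for every $s$ \cite[Section 3]{S1}. They satisfy $\Lambda(s)=C(s)\,\Lambda'(s)\circ J(s)$, where
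\begin{equation}\label{coefficient}
C(s)\sim\gamma(s,\sigma\times\pi,\psi_F)\,\gamma(2s,\sigma,R\otimes\omega,\psi_F).
\end{equation}
(In some normalizations $\tau$ is replaced by $\widetilde\tau$. This affects nothing below.)

\smallskip
\noindent\textbf{(P5) Known cases.} Over an archimedean field, the first $\gamma$-factor is the Artin factor of the tensor product of the two Langlands parameters. The same holds over $F$ for constituents of principal series, with the parameters of the inducing characters.

\begin{definition}[{\cite[Section 7]{S2}}]\label{defL}
For tempered data, each of the two $L$-functions is $Q(q^{-s})^{-1}$, where $Q$ is the polynomial with $Q(0)=1$ such that $Q(q^{-s})$ has the same zeros as the $\gamma$-factor. The shift in (P1) extends $L(s,\sigma\times\pi)$ to essentially tempered data. In general, $L(s,\sigma\times\pi)$ is given by \eqref{mult} with $L$ in place of $\gamma$, where $\sigma_j,\tau_i,\pi_0$ are the essentially tempered Langlands data of $\sigma$ and $\pi$.
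\end{definition}

\begin{theorem}[Henniart {\cite{H2}}]\label{Henniart}
Let $\sigma$ be a discrete series representation of $GL_m$, let $\omega$ be a unitary character, and put $\Theta=R(\phi_\sigma)\otimes\omega$. Then $L(s,\sigma,R\otimes\omega)=L(s,\Theta)$. Consequently
$$\gamma(s,\sigma,R\otimes\omega,\psi_F)\sim L(1-s,\Theta^\vee)/L(s,\Theta).$$
\end{theorem}

The next lemma belongs to Harish-Chandra's theory. The bound at $0$ is often stated only for supercuspidal $\tau$, so we derive it from the construction of $J(s)$ in \cite[Section IV.1]{W}.

\begin{lemma}\label{poles}
If $\sigma$ and $\pi$ are generic discrete series representations, then $\ord_xC\leq0$ for $x>0$, and $\ord_0C\leq1$.
\end{lemma}

\begin{proof}
Choose a holomorphic section $f$ with $\Lambda(x)f\neq0$. Then $C(s)^{-1}=\Lambda'(s)J(s)f/\Lambda(s)f$, so $\ord_xC$ is at most the order of the pole of $J$ at $x$. As $\tau$ is tempered, the integral defining $J(s)$ converges and is holomorphic for $\operatorname{Re}s>0$ \cite[Proposition IV.2.1]{W}. It remains to see that the pole at $0$ is at most simple.

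View $\tau_s$ as a representation over $\mathbb C[q^{\pm s}]$, and let $V$ be the normalized Jacquet module of $i_P\tau_s$ along $\overline P$. By the geometric lemma, $V$ has a filtration indexed by the double cosets $Pw^{-1}\overline P$. The piece attached to $w$ is induced from the $w$-conjugate of the Jacquet module of $\tau_s$ along $P_w=M\cap w^{-1}\overline Pw$. The open cell gives the lowest step $V_0$, and integration over $\overline N$ is an isomorphism $j:V_0\to\tau_s$.

Let $t\in GL_m$ be the scalar matrix given by a uniformizer. It is central in $M$ and acts on $V_0$ by $z_0(s)=c_0q^{-ms}$, with $|c_0|=1$. Using composition series of the Jacquet modules of $\tau$, refine the filtration of $V/V_0$ so that $t$ acts on the successive pieces by monomials $z_1(s),\dots,z_h(s)$. Then $D=\prod_{i=1}^h(t-z_i(s))$ maps $V$ into $V_0$. The map $f\mapsto(J(s)f)(1)$ factors through an $M$-equivariant map on $V$ which extends $j$. Hence, if $[f]$ is the image of $f$ in $V$,
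$$(J(s)f)(1)=\frac{j(D[f])}{\prod_{i=1}^h(z_0(s)-z_i(s))},$$
and the numerator is polynomial in $q^{\pm s}$.

Each $z_i(0)$ is the value at $w^{-1}tw$ of an exponent of $\tau$ along some $P_w$. If $P_w\neq M$, this element strictly expands the unipotent radical of $P_w$, so $|z_i(0)|\neq1$ by Casselman's criterion \cite[Proposition III.1.1]{W}. If $P_w=M$, then $w$ normalizes $M$. Since $M$ is maximal, this happens for at most one cell besides the open one. That cell contributes the single piece $w\tau_s$, on which $z_i(s)=c_iq^{ms}$. The denominator therefore has at most a simple zero at $0$. Applying this to the right translates of $f$ finishes the proof.
\end{proof}

\subsection{Global functoriality}
\label{global}

Fix a number field $k$ with a place $v_0$ such that $k_{v_0}=F$, and a nontrivial character $\otimes\psi_v$ of $k\backslash\mathbb A$. By \cite[Proposition 5.1]{S2}, every unitary generic supercuspidal representation of $G_n$ or $GL_m$ is the component at $v_0$ of a globally generic cuspidal representation which is unramified at all other finite places.

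\begin{theorem}[Asgari-Shahidi {\cite[Theorem 1.1]{AS1}}]\label{transfer}
Let $\underline\pi$ be a globally generic cuspidal representation of $\mathbf G_n(\mathbb A)$. Let $S$ be a nonempty finite set of finite places which contains those where $\pi_v$ or $\psi_v$ ramifies. There is an automorphic representation $\underline\Pi$ of $\mathbf{GL}_{2n}(\mathbb A)$, with central character $\omega_{\underline\pi}^n$, such that for every $v\notin S$, finite or infinite, $\phi_{\Pi_v}$ is the parameter of $\pi_v$ followed by the standard representation. In particular $\Pi_v\cong\widetilde\Pi_v\otimes\omega_{\pi_v}$ for $v\notin S$.
\end{theorem}

Let $\underline\sigma$ be a cuspidal representation of $\mathbf{GL}_m(\mathbb A)$. For a large finite set $T$ of places, \cite[Theorem 3.5]{S2} gives the functional equation
\begin{equation}\label{FE}
L^T(s,\underline\sigma\times\underline\pi)=L^T(1-s,\widetilde{\underline\sigma}\times\widetilde{\underline\pi})\prod_{v\in T}\gamma(s,\sigma_v\times\pi_v,\psi_v).
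\end{equation}
Any automorphic representation $\underline\Pi$ of $\mathbf{GL}_{2n}(\mathbb A)$ is a constituent of a representation induced from cuspidal data \cite{L}. Up to order, these data are determined by almost all of the $\Pi_v$ \cite[Theorem 4.4]{JS}. The product of their Rankin-Selberg functional equations shows, by multiplicativity, that \eqref{FE} also holds for $\underline\Pi$, with the factors $\gamma(s,\phi_{\sigma_v}\otimes\phi_{\Pi_v},\psi_v)$.

\section{Langlands parameters and the equality of $L$-functions}
\label{LP}

\subsection{The equality of $\gamma$-factors}

\begin{proposition}\label{semisimple}
Let $\pi$ be an irreducible generic representation of $G_n$, and put $\omega=\omega_\pi$. There is a $2n$-dimensional representation $\lambda=\lambda_\pi$ of $W_F$ such that $\det\lambda=\omega^n$, $\lambda\cong\lambda^\vee\otimes\omega$, and
\begin{equation}\label{gamma}
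\gamma(s,\sigma\times\pi,\psi_F)=\gamma(s,\phi_\sigma\otimes\lambda,\psi_F)
\end{equation}
for every irreducible generic representation $\sigma$ of every $GL_m$.
\end{proposition}

\begin{proof}
For $n=0$ take $\lambda=0$. In the situation of (P2), if $\lambda_0$ works for $\pi_0$, then $\lambda_0\oplus H_\omega(\theta)^{ss}$ works for $\pi$. By this and (P1), we may assume that $\pi$ is unitary supercuspidal and that $\mathbf G_n$ is not a torus. For the same reasons it suffices to check \eqref{gamma} for unitary supercuspidal $\sigma$.

Globalize $\pi$ to $\underline\pi$ as in Section \ref{global}, take $S\ni v_0$ and $\underline\Pi$ as in Theorem \ref{transfer}, and set $\lambda=\phi_{\Pi_{v_0}}^{ss}$. Then $\det\lambda=\omega^n$. The representations $\underline\Pi$ and $\widetilde{\underline\Pi}\otimes\omega_{\underline\pi}$ agree outside $S$, so they have the same cuspidal data. Their components at $v_0$ thus have the same supercuspidal support, which means that $\lambda\cong\lambda^\vee\otimes\omega$. By (P1) and the value of $\det\lambda$, both sides of \eqref{gamma} vary with $\psi_F$ in the same way. We may therefore take $\psi_F=\psi_{v_0}$.

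Globalize $\sigma$ as well. Twist the result by a unitary id\`ele class character which is trivial at $v_0$ and highly ramified at each place of $S\setminus\{v_0\}$, and call the twist $\underline\sigma$. (To get such a character, extend a suitable character of the compact subgroup $\prod_{v<\infty}\mathcal O_v^\times$ of $k^\times\backslash\mathbb A^\times$, and adjust it by some $|\cdot|^{iy}$.)

For $v\neq v_0$, let $\varphi_v$ be the archimedean or unramified parameter of $\pi_v$. Then
$$\gamma(s,\sigma_v\times\pi_v,\psi_v)=\gamma(s,\phi_{\sigma_v}\otimes\varphi_v,\psi_v)=\gamma(s,\phi_{\sigma_v}\otimes\phi_{\Pi_v},\psi_v).$$
The first equality is (P5). The second follows from Theorem \ref{transfer} if $v\notin S$. If $v\in S$, it follows from Deligne's lemma, since $\varphi_v$ and $\phi_{\Pi_v}$ both have dimension $2n$ and determinant $\omega_{\pi_v}^n$. The functional equations \eqref{FE} for $\underline\pi$ and $\underline\Pi$ involve the same partial $L$-functions. So the factors at $v_0$ agree too, and this is \eqref{gamma}.
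\end{proof}

\subsection{Langlands parameters: discrete series case}
\label{ds}

Let $\pi$ be a generic discrete series representation of $G_n$, where $\mathbf G_n$ is not a torus. Put $\omega=\omega_\pi$ and $\lambda=\lambda_\pi$. Every irreducible representation of $W_F$ is uniquely of the form $\nu^{-x}\rho$, with $\rho$ unitary and $x$ real. Let $a_\rho(x)$ be its multiplicity in $\lambda$. This is zero for all but finitely many pairs $(\rho,x)$. For $b\geq1$, let $\sigma_{\rho,b}$ be the discrete series representation with parameter $\rho^\vee\boxtimes S_b$, and put
$$\gamma_{\rho,b}(s)=\gamma(s,\sigma_{\rho,b}\times\pi,\psi_F).$$

\begin{lemma}\label{orders}
Let $x$ be real.
\begin{enumerate}
\item[(a)] $\ord_x\gamma_{\rho,b}=a_\rho(x+\frac{b-1}2)-a_\rho(x-\frac{b+1}2)$.
\item[(b)] If $x>0$ and $x\notin\{\frac12,1,\dots,\frac b2\}$, then $\ord_x\gamma_{\rho,b}\leq0$.
\item[(c)] If $\rho\boxtimes S_b$ has a nonzero $\omega$-form of the wrong sign, then $\ord_0\gamma_{\rho,b}\leq0$.
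\end{enumerate}
\end{lemma}

\begin{proof}
At $s=x$, the functions $L(s,\rho^\vee\otimes\lambda)$ and $L(1-s,\rho\otimes\lambda^\vee)$ have poles of orders $a_\rho(x)$ and $a_\rho(x-1)$. Hence $\gamma(s,\rho^\vee\otimes\lambda,\psi_F)$ has order $a_\rho(x)-a_\rho(x-1)$ there. By \eqref{gamma} and \eqref{artin},
$$\gamma_{\rho,b}(s)=\prod_{i=0}^{b-1}\gamma\big(s+\tfrac{b-1}2-i,\rho^\vee\otimes\lambda,\psi_F\big).$$
The sum of the orders telescopes, which proves (a).

The representation $\Theta=R(\rho^\vee\boxtimes S_b)\otimes\omega$ is a summand of
$$(\rho^\vee\otimes\rho^\vee\otimes\omega)\boxtimes(S_1\oplus S_3\oplus\cdots\oplus S_{2b-1}),$$
and $\rho$ and $\omega$ are unitary. So the real poles of $L(1-2s,\Theta^\vee)$ lie in $\{\frac12,1,\dots,\frac b2\}$. For $x$ outside this set, \eqref{coefficient} and Theorem \ref{Henniart} give
$$\ord_x\gamma_{\rho,b}=\ord_xC+\ord_xL(2s,\Theta).$$
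The last term is never positive, so (b) follows from Lemma \ref{poles}. Under the hypothesis of (c), $\Theta$ contains the trivial representation. The last term is then at most $-1$ at $x=0$, while $\ord_0C\leq1$.
\end{proof}

\begin{theorem}\label{discrete}
The integers $d(\rho,b)=\ord_0\gamma_{\rho,b}$ are nonnegative, and
$$\phi_\pi=\bigoplus_{\rho,\,b}(\rho\boxtimes S_b)^{\oplus d(\rho,b)}$$
is a tempered $\omega$-parameter with $\phi_\pi^{ss}\cong\lambda$.
\end{theorem}

\begin{proof}
Fix $\rho$ and write $a=a_\rho$.

\emph{Step 1: $a$ is even.} By (P3), the orders of $\gamma_{\rho,1}$ at $x$ and at $1-x$ add up to zero. By Lemma \ref{orders}(a), this says that
$$a(x)-a(-x)=a(x-1)-a(1-x).$$
So $a(x)-a(-x)$ is periodic with finite support, and must vanish.

\emph{Step 2: $a$ is supported on $\frac12\mathbb Z$.} Otherwise, let $u$ be the largest number outside $\frac12\mathbb Z$ with $a(u)>0$. By Step 1, $u>0$. Put $b=\lfloor2u\rfloor+1$ and $x=u-\frac{b-1}2$, so that $0<x<\frac12$. Parts (a) and (b) of Lemma \ref{orders} give
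$$0<a(u)\leq a(u-b)=a(b-u).$$
Since $b-u>u$, this contradicts the choice of $u$.

\emph{Step 3: $\phi_\pi^{ss}\cong\lambda$.} By Lemma \ref{orders}(a) and Step 1,
\begin{equation}\label{d}
d(\rho,b)=a\big(\tfrac{b-1}2\big)-a\big(\tfrac{b+1}2\big)=-\ord_{(b+1)/2}\gamma_{\rho,1}.
\end{equation}
This is zero for almost all $(\rho,b)$. It is nonnegative by Lemma \ref{orders}(b) for $\gamma_{\rho,1}$, because $\frac{b+1}2>\frac12$. Thus $\phi_\pi$ is a well defined tempered representation. For $x\in\frac12\mathbb Z$, the multiplicity of $\nu^{-x}\rho$ in $\phi_\pi^{ss}$ is
$$\sum_{i\geq0}d(\rho,2|x|+1+2i)=a(|x|)=a(x).$$
Together with Step 2, this gives $\phi_\pi^{ss}\cong\lambda$. In particular, $\phi_\pi$ has dimension $2n$ and determinant $\omega^n$.

\emph{Step 4: the sign.} Since $\lambda\cong\lambda^\vee\otimes\omega$, we have $a_{\rho^\vee\otimes\omega}(x)=a_\rho(-x)=a_\rho(x)$. By \eqref{d}, each summand $\xi=\rho\boxtimes S_b$ of $\phi_\pi$ therefore has the same multiplicity as $\xi^\vee\otimes\omega$. The summands with $\xi\not\cong\xi^\vee\otimes\omega$ pair off into representations $H_\omega(\xi)$. Any other summand has a nondegenerate $\omega$-form, which is symmetric or alternating by Schur's lemma. Since $d(\rho,b)>0$, Lemma \ref{orders}(c) shows that this form has the right sign. Hence $\phi_\pi$ is an $\omega$-parameter.
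\end{proof}

\subsection{The equality of $L$-functions: general case}

\begin{theorem}\label{main}
Let $\pi$ be an irreducible generic representation of $G_n$. There is a Langlands parameter $\phi_\pi:W_F'\to{}^L\mathbf G_n$, with similitude character $\omega=\omega_\pi$ and tempered if $\pi$ is, such that
$$\gamma(s,\sigma\times\pi,\psi_F)=\gamma(s,\phi_\sigma\otimes\phi_\pi,\psi_F)\quad\text{and}\quad L(s,\sigma\times\pi)=L(s,\phi_\sigma\otimes\phi_\pi)$$
for every irreducible generic representation $\sigma$ of every $GL_m$.
\end{theorem}

\begin{proof}
Suppose first that $\pi$ is tempered. Then $\pi\subset\tau_1\times\cdots\times\tau_r\rtimes\pi_0$ with generic discrete series $\tau_i$ and $\pi_0$. Let $\phi_{\pi_0}$ be given by Theorem \ref{discrete}, or be zero if $\pi_0$ is a character of $G_0$. Set
\begin{equation}\label{parameter}
\phi_\pi=\phi_{\pi_0}\oplus H_\omega(\phi_{\tau_1}\oplus\cdots\oplus\phi_{\tau_r}).
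\end{equation}
This is a tempered $\omega$-parameter. The $\gamma$-factors agree by \eqref{mult}, \eqref{gamma} and \eqref{artin}. If $\sigma$ is tempered, so is $\phi_\sigma\otimes\phi_\pi$. By Section \ref{Artin}, the zeros of the common $\gamma$-factor are then exactly the poles of $L(s,\phi_\sigma\otimes\phi_\pi)$, with multiplicities. So the $L$-functions agree, by Definition \ref{defL}. Putting $\phi_{\nu^u\pi}=\nu^u\phi_\pi$ for real $u$ extends both equalities to essentially tempered $\pi$ and $\sigma$.

In general, write $\pi$ and $\sigma$ as the Langlands quotients of $\tau_1\times\cdots\times\tau_r\rtimes\pi_0$ and $\sigma_1\times\cdots\times\sigma_l$. All the inducing data are now essentially tempered and generic. Define the $\omega$-parameter $\phi_\pi$ by \eqref{parameter} again. By Definition \ref{defL} and the case just proved,
$$L(s,\sigma\times\pi)=\prod_jL(s,\phi_{\sigma_j}\otimes\phi_\pi)=L(s,\phi_\sigma\otimes\phi_\pi).$$
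The same computation with \eqref{mult} gives the equality of $\gamma$-factors.
\end{proof}

\begin{remark}
As a representation of dimension $2n$, $\phi_\pi$ is the parameter used in \cite{HK}. Indeed, the computation in Lemma \ref{orders}(a) shows that \eqref{gamma} determines $\lambda$, so the two constructions agree for supercuspidal $\pi$. Both are compatible with supercuspidal supports and preserve temperedness, and a tempered representation of $W_F'$ is determined by its semisimplification. So they agree for tempered $\pi$, and both are extended by the Langlands classification. In the even case this representation determines the parameter up to conjugation by $GO_{2n}(\mathbb C)$, which does not change the factors in the theorem.
\end{remark}

\begin{remark}
The generic Arthur packet conjecture for split $GSpin$ groups is deduced in \cite{HK} from Theorem A and \cite[Theorem 5.1]{S5}. That deduction applies unchanged.
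\end{remark}

\end{document}
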